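# Rerouting Disjoint Paths in Planar Digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study transformations between systems of $k$ vertex-disjoint paths in a planar digraph. Given two such systems with the same terminals, we ask whether one can be turned into the other by exchanging one path at a time while the paths stay disjoint. For fixed $k$, Schrijver's algorithm finds a single system in polynomial time. We show that the reconfiguration problem is nevertheless PSPACE-complete for $k=5$, even in planar digraphs of bounded bandwidth and maximum degree three. Thus the question of Ito et al., whether planar reconfiguration is tractable for every fixed $k$, has a negative answer for directed paths unless P = PSPACE. On the positive side, we solve the case $k=2$ in polynomial time and find a shortest transformation. The algorithm also decides, for unbounded $k$, a class of instances that contains all one-face and two-face instances.

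## 1 Introduction

### 1.1 Disjoint Paths and Reconfiguration

Let $D=(V,A)$ be a digraph with distinct *terminals* $s_1,\dots,s_k,t_1,\dots,t_k$. A *linkage* is a tuple $\mathcal P=(P_1,\dots,P_k)$ of vertex-disjoint directed paths, where $P_i$ runs from $s_i$ to $t_i$. Deciding whether a linkage exists is NP-complete already for $k=2$ [6]. Planarity changes the picture. Schrijver [13] gave a polynomial-time algorithm for planar digraphs and every fixed $k$, and Cygan, Marx, Pilipczuk and Pilipczuk [4] showed that the problem is fixed-parameter tractable.

Two linkages are *adjacent* if they differ in exactly one path. A *reconfiguration sequence* is a sequence of linkages in which consecutive members are adjacent. If such a sequence leads from $\mathcal P$ to $\mathcal Q$, then $\mathcal P$ is *reconfigurable* to $\mathcal Q$.

> **Directed Disjoint Paths Reconfiguration (Directed DPR)**
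>
> **Input.** A digraph $D$ and two linkages $\mathcal P,\mathcal Q$ with the same terminals.
>
> **Question.** Does $D$ have a reconfiguration sequence from $\mathcal P$ to $\mathcal Q$?

Ito, Iwamasa, Kakimura, Kobayashi, Maezawa, Nozaki, Okamoto and Ozeki [10] introduced the undirected problem. It is the special case in which every edge is replaced by two opposite arcs. They proved PSPACE-completeness for two paths in general graphs, and for an unbounded number of paths in planar graphs. They also solved two kinds of planar instances:

- *one-face* instances, in which all terminals lie on one face;
- *two-face* instances, in which all sources lie on one face and all sinks on another.

They asked whether the planar problem is solvable in polynomial time for fixed $k$, and left this open even for $k=2$.

Schrijver's method suggests a positive answer, also for digraphs. It divides the linkages into polynomially many topological types, and the linkages of one type are described by a tractable system of constraints. One might hope to explore the types one after another.

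### 1.2 Our Contributions

Our main result shows that no such approach can succeed in digraphs unless P = PSPACE.

**Theorem 1.1.** *For every fixed $k\ge5$, Directed DPR is PSPACE-complete on planar digraphs, even when the underlying graph has bounded bandwidth and maximum degree three.*

To our knowledge, this is the first hardness result for rerouting a fixed number of disjoint paths in the plane. The topology of the hard instances is very simple. Four paths run up a cylinder and never change their homotopy classes. The fifth runs down one of the four channels between them. The first four paths store a string of bits, and the fifth can shift and rewrite this string by changing its channel.

The reduction also gives an unconditional bound.

**Corollary 1.2.** *For infinitely many $N$, there is a planar digraph on $N$ vertices with two linkages of five paths that are reconfigurable to each other, but only in $2^{\Omega(N^{1/4})}$ steps.*

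Two paths behave differently.

**Theorem 1.3.** *For $k=2$, Directed DPR on planar digraphs can be solved in polynomial time. If the answer is YES, a shortest reconfiguration sequence can be found in polynomial time.*

The decision algorithm applies more widely. Let $D$ be a plane digraph, and let each terminal be assigned a face incident with it. The *demand graph* $H$ is the multigraph on these faces that has, for each $i$, an edge $e_i$ joining the faces of $s_i$ and $t_i$. We call the instance *coherent* if, for every $i$, all edges of $H-e_i$ lie in one component of $H-e_i$.

Every instance with $k=2$ is coherent. So are the one-face and two-face instances, and all instances whose demand graph is 2-edge-connected, however many faces are involved.

**Theorem 1.4.** *Coherent instances of Directed DPR can be solved in polynomial time, with $k$ part of the input. Every coherent YES-instance has a reconfiguration sequence of length $O(|A|^2)$.*

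Theorems 1.3 and 1.4 apply to undirected graphs as well. Theorem 1.1 uses the directions of the arcs in an essential way, and we make no hardness claim for undirected planar graphs.

### 1.3 Related Work

The closest work is [10]. Its planar hardness proof spends a separate path on every edge of a constraint graph, so the number of paths grows with the input. Michail, Skretas, Tennigkeit and Verma [11] adapted the non-planar hardness result of [10] to directed edge-disjoint paths. For a single shortest path, changed one vertex at a time, Bonsma [1] gave a polynomial-time algorithm in planar graphs. Rerouting curves that are not confined to a graph has been studied on surfaces by Brand et al. [3], and for plane drawings by Goetze, Sommer and Ueckerdt [7].

Our algorithm uses Schrijver's free-group potentials on faces [13]. We combine them with the familiar idea of shortening reconfiguration sequences by taking medians; see Gopalan et al. [8] for 2-CNF formulas. Related arguments appear in the two-face proof of [10] and in Wrochna's work on homomorphism reconfiguration [14].

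As in [10], our reduction starts from nondeterministic constraint logic [9] and represents a bit by a choice between two routes. The way we pass bits along is modeled on the clocking of a charge-coupled device [2]. We also use a Sidon set, in the style of Erdős and Turán [5].

### 1.4 Organization

Section 2 collects notation and known facts. Section 3 proves Theorems 1.3 and 1.4. Section 4 proves Theorem 1.1 and Corollary 1.2, and can be read independently of Section 3.

## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$. Paths in digraphs are directed and simple. The *bandwidth* of a graph is the least $b$ such that, in some linear order of the vertices, the ends of every edge are at most $b$ places apart.

Let $F_k$ be the free group on $x_1,\dots,x_k$, and let $|g|$ be the length of the reduced word of $g$. We regard $F_k$ as a tree that has an edge of *color* $i$ directed from $g$ to $gx_i$, for all $g$ and $i$. Left multiplication preserves this tree, its directions and its colors.

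In a tree, $[u,w]$ denotes the path from $u$ to $w$. The *median* $\operatorname{med}(u_1,u_2,u_3)$ is the unique vertex on all three paths between $u_1,u_2,u_3$. The map $y\mapsto\operatorname{med}(u,y,w)$ is the nearest-point projection onto $[u,w]$. If $y$ and $y'$ have different projections, then the path between the projections is a subpath of $[y,y']$.

**Lemma 2.1.** *Let $(u_j,w_j)$, $j=1,2,3$, be pairs of vertices of a tree, each at distance at most one. Put $u=\operatorname{med}(u_1,u_2,u_3)$ and $w=\operatorname{med}(w_1,w_2,w_3)$. Then $u=w$, or $(u,w)=(u_j,w_j)$ for some $j$.*

*Proof.* Suppose $u\ne w$. At least two of the $u_j$ lie on the side of $u$ of the first edge of $[u,w]$. At least two of the $w_j$ lie on the side of $w$ of its last edge. Hence, for some $j$, the path $[u_j,w_j]$ traverses $[u,w]$ from $u$ to $w$. This path has at most one edge. ∎

An *AND/OR graph* is a cubic graph with edge weights in $\{1,2\}$ in which the weights at each vertex are $2,2,2$ or $2,1,1$. An orientation is *legal* if every vertex has incoming weight at least two.

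**Theorem 2.2 (Hearn and Demaine [9]).** *Given two legal orientations of an AND/OR graph, it is PSPACE-complete to decide whether one can be reached from the other by reversing one edge at a time, using only legal orientations.*

## 3 Algorithms for Planar Digraphs

Fix a coherent instance $(D,\mathcal P,\mathcal Q)$ with $k\ge2$. The case $k=1$ is trivial.

We first normalize the instance. We delete loops. We replace each terminal by a new one of degree one, drawn inside the assigned face and joined to the old terminal by an arc of the appropriate direction. If two components lie on a common face, we join them through a new vertex with two incoming arcs and no outgoing arc. These operations preserve the linkages and the demand graph. Thus we may assume that the underlying graph is connected and that the terminals have degree one.

### 3.1 Potentials

For a linkage $\mathcal R$, define $\varphi_{\mathcal R}(a)=x_i$ if the arc $a$ lies on $R_i$, and $\varphi_{\mathcal R}(a)=1$ if it lies on none of the paths. Put $\varphi=\varphi_{\mathcal P}$. A *potential* is a map $f$ from the faces to $F_k$. It defines a labeling
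$$\varphi^f(a)=f(\operatorname{left}(a))^{-1}\,\varphi(a)\,f(\operatorname{right}(a)),$$
where $\operatorname{left}(a)$ and $\operatorname{right}(a)$ are the faces on the two sides of $a$.

A *turn* $\theta$ is a clockwise walk around a non-terminal vertex that crosses consecutive arcs, each at most once. For a labeling $\psi$, let $\psi(\theta)$ be the product of the labels crossed. A label has exponent $1$ if its arc is crossed from left to right, and exponent $-1$ otherwise. If $\theta$ leads from the face $F$ to the face $F'$, then
$$\varphi^f(\theta)=f(F)^{-1}\varphi(\theta)f(F').$$
In particular, a full turn has product $1$.

A potential $f$ is *feasible* if the following conditions hold.

- **(F1)** $\varphi^f(a)\in\{1,x_1,\dots,x_k\}$ for every arc $a$.
- **(F2)** $|\varphi^f(\theta)|\le1$ for every turn $\theta$.
- **(F3)** For every $i$, the arcs at $s_i$ and $t_i$ have label $x_i$.

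An arc at a terminal has the same face on both sides. Hence (F3) says that $f(F)\in\langle x_i\rangle$ whenever $F$ is the face of $s_i$ or $t_i$. If $\varphi^f=\varphi_{\mathcal R}$ for a linkage $\mathcal R$, then $f$ is feasible. Let $A_i(f)$ be the set of arcs with $\varphi^f(a)=x_i$.

**Lemma 3.1.** *If $f$ is feasible, then the sets $A_i(f)$ are pairwise vertex-disjoint, and $A_i(f)$ contains an $s_i$-$t_i$ path.*

*Proof.* List the arcs with nontrivial labels around a non-terminal vertex. The list cannot have exactly one member, since a full turn has product $1$. By (F2), consecutive members contribute inverse letters. So they all have the same label, and they alternately enter and leave the vertex. Together with (F3), this shows that the sets are vertex-disjoint and that $A_i(f)$ is an $s_i$-$t_i$ flow of value one. ∎

**Lemma 3.2.** *The facewise median of three feasible potentials is feasible.*

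*Proof.* Each condition in (F1) and (F2) concerns a pair $(f(F),\gamma f(F'))$ of tree vertices, where $\gamma$ is fixed. In (F2), these vertices must be equal or adjacent. In (F1), they must be equal or joined by an edge directed from the first to the second. Left multiplication by $\gamma$ commutes with medians, so Lemma 2.1 preserves both conditions. Condition (F3) is preserved because $\langle x_i\rangle$ is a line in the tree. ∎

**Lemma 3.3.** *At most one potential $g$ satisfies $\varphi^g=\varphi_{\mathcal Q}$. In polynomial time we can find it or decide that it does not exist. It satisfies $\sum_F|g(F)|=O(|A|^2)$.*

*Proof.* Let $F_1$ and $F_2$ be the faces of $s_1$ and $s_2$. Each arc $a$ gives the equation
$$g(\operatorname{right}(a))=\varphi(a)^{-1}g(\operatorname{left}(a))\,\varphi_{\mathcal Q}(a).$$
Along a spanning tree of the dual graph, these equations give $g(F)=\alpha_F\,g(F_1)\,\beta_F$ for known words $\alpha_F,\beta_F$ of length $O(|A|)$.

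By (F3), $g(F_1)=x_1^m$ for some $m$, and the exponent sum of $x_1$ in $g(F_2)$ is zero. This determines $m$ and shows that $|m|=O(|A|)$. It remains to test the resulting candidate on all arcs. ∎

### 3.2 Rerouting One Path

Two feasible potentials $f,f'$ form an *$i$-step* if $f'(F)\in f(F)\langle x_i\rangle$ for every face $F$. We allow $f=f'$. The constant potential $1$ is denoted by $\mathbf 1$.

**Lemma 3.4.** *Let $i_1,\dots,i_\ell\in[k]$. The following are equivalent.*

1. *There are linkages $\mathcal P=\mathcal R_0,\dots,\mathcal R_\ell=\mathcal Q$ such that $\mathcal R_{t-1}$ and $\mathcal R_t$ differ at most in path $i_t$.*
2. *The potential $g$ of Lemma 3.3 exists, and there are feasible potentials $\mathbf 1=f_0,\dots,f_\ell=g$ such that $f_{t-1},f_t$ form an $i_t$-step.*

*Proof.* Assume 1. Suppose that $\varphi^f=\varphi_{\mathcal R}$, and that $\mathcal R'$ differs from $\mathcal R$ at most in path $i$. The difference $\delta$ of the incidence vectors of $R_i'$ and $R_i$ is a circulation. By planar duality, there is an integer function $\pi$ on the faces with
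$$\pi(\operatorname{right}(a))-\pi(\operatorname{left}(a))=\delta(a)\quad\text{for all arcs }a.$$

Let $j\ne i$. Since $\delta$ vanishes on every arc incident with a vertex of $R_j$, the function $\pi$ is constant on the faces incident with $R_j$. These include the faces of $s_j$ and $t_j$. By coherence, the constant is the same for all $j\ne i$, and we may take it to be zero. Then $f'(F)=f(F)x_i^{\pi(F)}$ satisfies $\varphi^{f'}=\varphi_{\mathcal R'}$. Applying this repeatedly gives $f_0,\dots,f_\ell$, and $f_\ell=g$ by uniqueness.

Assume 2. An $i$-step turns a label $x_j$ with $j\neq i$ into a word $x_i^{-m}x_jx_i^{m'}$. This word satisfies (F1) only if $m=m'=0$. The reverse of an $i$-step is again an $i$-step, so $A_j$ is unchanged for every $j\ne i$.

Choose an $s_j$-$t_j$ path in each $A_j(f_t)$ by a rule that depends only on that arc set. By Lemma 3.1 we obtain linkages as required in 1. The first is $\mathcal P$ and the last is $\mathcal Q$. ∎

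### 3.3 A Greedy Algorithm

Assume that $g$ exists. For a feasible potential $h$, let $S_i(h)$ be the set of potentials $h'$ such that $h,h'$ form an $i$-step and $h'(F)\in[h(F),g(F)]$ for every face $F$.

This set contains $h$. If $h',h''\in S_i(h)$, then $\operatorname{med}(h',h'',g)$ takes at each face whichever of the two values is closer to $g$. By Lemma 3.2, it belongs to $S_i(h)$. Hence $S_i(h)$ has a member that is closest to $g$ at all faces simultaneously. We denote it by $\operatorname{push}_i(h)$.

**Lemma 3.5.** *The potential $\operatorname{push}_i(h)$ can be computed in polynomial time.*

*Proof.* Write $h'(F)=h(F)x_i^{\pi(F)}$ with integer unknowns $\pi(F)$. Let $x_i^{b_F}$ be the longest power of $x_i$, possibly negative, with which the reduced word $h(F)^{-1}g(F)$ begins. Then $h'(F)\in[h(F),g(F)]$ means that $\pi(F)$ lies between $0$ and $b_F$.

Each feasibility condition restricts a word $x_i^{-\pi(F)}\gamma\,x_i^{\pi(F')}$, where $\gamma$ is known and $|\gamma|\le1$. If $\gamma=x_j^{\pm1}$ with $j\ne i$, the condition says that $\pi(F)=\pi(F')=0$. Otherwise it confines $\pi(F')-\pi(F)$ to an interval with integer ends.

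This system of difference constraints is totally unimodular. We maximize $\sum_F\operatorname{sign}(b_F)\pi(F)$ over it by linear programming. ∎

**Lemma 3.6.** *Let $f_0,\dots,f_\ell$ be as in statement 2 of Lemma 3.4. Let $h_0$ be feasible, with $h_0(F)\in[1,g(F)]$ for all $F$. Put $h_t=\operatorname{push}_{i_t}(h_{t-1})$. Then $h_\ell=g$.*

*Proof.* We show by induction that $h_t(F)\in[f_t(F),g(F)]$ for all $F$. This holds for $t=0$, and for $t=\ell$ it is the assertion.

For $t\geq1$, put $h'=\operatorname{med}(h_{t-1},f_t,g)$, which is feasible by Lemma 3.2. Consider the projection onto $[h_{t-1}(F),g(F)]$. It sends $f_t(F)$ to $h'(F)$. By induction, it sends $f_{t-1}(F)$ to $h_{t-1}(F)$. Thus every edge of $[h_{t-1}(F),h'(F)]$ lies on $[f_{t-1}(F),f_t(F)]$ and has color $i_t$.

It follows that $h'\in S_{i_t}(h_{t-1})$. Therefore
$$h_t(F)\in[h'(F),g(F)]\subseteq[f_t(F),g(F)].\qquad∎$$

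*Proof of Theorem 1.4.* We use the following algorithm.

> 1. Compute $g$. If it does not exist, return NO.
> 2. Set $h=\mathbf 1$.
> 3. While $\operatorname{push}_i(h)\ne h$ for some $i$, replace $h$ by $\operatorname{push}_i(h)$.
> 4. Return YES if $h=g$, and NO otherwise.

Each iteration decreases the total distance from $h$ to $g$. By Lemma 3.3, there are $O(|A|^2)$ iterations. If the algorithm reaches $g$, Lemma 3.4 converts the iterations into a reconfiguration sequence.

Conversely, suppose that a reconfiguration sequence exists. Apply Lemmas 3.4 and 3.6 with $h_0$ equal to the final potential $h$. No push changes $h$, so $h=g$. ∎

*Proof of Theorem 1.3.* The instance is coherent for any embedding and any assignment of faces. So the decision problem is covered by Theorem 1.4.

A shortest sequence never reroutes the same path twice in a row. If it has $\ell$ steps, its indices therefore form an alternating word of length $\ell$. Starting from $\mathbf 1$, apply $\operatorname{push}_1$ and $\operatorname{push}_2$ alternately, trying both choices of the first index. By Lemma 3.6, one of the two runs reaches $g$ within $\ell$ pushes. By Lemma 3.4, the faster run gives a shortest reconfiguration sequence. ∎

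## 4 PSPACE-Completeness

Directed DPR can be solved nondeterministically while storing only two linkages. It is therefore in PSPACE by Savitch's theorem [12]. We prove hardness through an intermediate problem on strings.

### 4.1 A Tape Problem

An instance of the *tape problem* consists of disjoint sets $T_0,T_1,W\subseteq\{0,\dots,n-1\}$ and two strings in $\{0,1\}^n$. A string $u=u_0\cdots u_{n-1}$ *passes the tests* if $u_j=0$ for all $j\in T_0$ and $u_j=1$ for all $j\in T_1$. There are two kinds of moves, both reversible.

- A *shift* replaces $u_0\cdots u_{n-2}0$ by $0u_0\cdots u_{n-2}$, or conversely.
- A *write* flips one bit $u_j$ with $j\in W$. It is allowed only if $u$ passes the tests.

The question is whether the first string can be transformed into the second.

**Lemma 4.1.** *The tape problem is PSPACE-hard.*

*Proof.* A *rule system* has Boolean variables $z_1,\dots,z_p$ and $m$ rules. Rule $r$ consists of an index $i_r$ and a partial assignment $\alpha_r$ whose domain avoids $i_r$. It *applies* to $z$ if $z$ agrees with $\alpha_r$, and it then flips $z_{i_r}$.

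Reachability in rule systems is PSPACE-hard by Theorem 2.2. Indeed, take one variable for each edge $e$ of the AND/OR graph. Introduce a rule flipping $e$ for each orientation of the adjacent edges under which both ends of $e$ have enough incoming weight, whichever way $e$ points.

Given a rule system, put
$$d_r=p(2mr^2+r)\quad(r\in[m]),\qquad \Delta=d_m,\qquad L=3\Delta+p+1.$$
The differences $d_r-d_q$ with $r\ne q$ are distinct nonzero multiples of $p$. To see this, note that $(d_r-d_q)/p=(r-q)(1+2m(r+q))$. Its residue modulo $2m$ determines $r-q$, and then its value determines $r+q$.

A binary word $\rho=\rho_0\cdots\rho_L$ is a *record* of an assignment $z$ if

- $\rho_0=\rho_L=1$ and $\rho_1=\dots=\rho_\Delta=0$;
- $\rho_{2\Delta+i}=z_i$ for $i\in[p]$;
- $\rho_{2\Delta+d_r-d_q+i}=\alpha_r(i)$ for all $r\ne q$ and all $i$ in the domain of $\alpha_r$.

The positions listed here are pairwise distinct. We call the remaining positions *spare*; they may hold any bits. For $0\le d\le\Delta$, let $\rho[d]=0^d\rho\,0^{\Delta-d}$, a string of length $n=L+\Delta+1$. Define
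$$
\begin{aligned}
W&=\{2\Delta+d_r+i_r : r\in[m]\},\\
T_1&=\{2\Delta+d_r+i:\alpha_r(i)=1\},\\
T_0&=\{2\Delta+d_r+i:\alpha_r(i)=0\}\ \cup\ \bigl(\{0,\dots,\Delta\}\setminus\{d_1,\dots,d_m\}\bigr).
\end{aligned}
$$
These sets are disjoint.

Since a record begins and ends with $1$, the possible shifts are exactly those between $\rho[d]$ and $\rho[d+1]$ for $0\le d<\Delta$.

Among the positions $0,\dots,\Delta$ of $\rho[d]$, only position $d$ holds a $1$. Hence $\rho[d]$ can pass the tests only if $d=d_q$ for some $q$. In that case, position $2\Delta+d_r+i$ holds $\rho_{2\Delta+d_r-d_q+i}$. The tests coming from rules $r\ne q$ are then passed automatically. Those coming from rule $q$ are passed exactly when rule $q$ applies to $z$. Moreover, the positions in $W$ hold $z_{i_q}$ and otherwise only spare bits.

We conclude:

> $(*)$ Every string reachable from $\rho[0]$ is a shifted record. A shift preserves the recorded assignment, and a series of consecutive writes changes it by at most one application of a rule.

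Conversely, an application of rule $q$ is simulated by shifting to $d_q$, flipping $z_{i_q}$, and shifting back. Let $\rho$ and $\rho'$ be the records of $z$ and $z'$ whose spare bits are all zero. Then $\rho[0]$ reaches $\rho'[0]$ if and only if $z$ reaches $z'$. ∎

### 4.2 The Construction

Fix an instance of the tape problem. We draw a digraph $D$ on a vertical cylinder closed by two caps.

**Cells and channels.** Horizontal circles, called *levels* $0,\dots,4n+1$, cut the cylinder into *cells* $0,\dots,4n$. Cell $c$ lies between levels $c$ and $c+1$. Each cell has a *type*:

- cell $0$ is the *guard* and has type $2$;
- for $0\le j<n$ and $a\in[4]$, cell $4j+a$ has type $a$ and is denoted by $(j,a)$.

Level $c$ carries four *wall vertices* $w_{c,1},\dots,w_{c,4}$, in cyclic order from left to right. Indices in $[4]$ are read modulo $4$. The vertical strip between the vertices $w_{c,b}$ and the vertices $w_{c,b+1}$ is *channel* $b$.

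For $b\in[4]$, put $s_b=w_{0,b}$ and $t_b=w_{4n+1,b}$. Place $s_5$ in the top cap and $t_5$ in the bottom cap.

**Gadgets.** The intersection of cell $c$ with channel $b$ contains a gadget. It has two *entries* $\mathrm{in}^0,\mathrm{in}^1$, two *exits* $\mathrm{out}^0,\mathrm{out}^1$, and middle vertices $v^0,v^1$. Its arcs are those of the two upward paths
$$
\begin{aligned}
w_{c,b}&\to\mathrm{out}^0\to v^0\to\mathrm{in}^0\to w_{c+1,b},\\
w_{c,b+1}&\to\mathrm{out}^1\to v^1\to\mathrm{in}^1\to w_{c+1,b+1},
\end{aligned}
$$
together with the downward arcs $\mathrm{in}^0\to\mathrm{out}^0$ and $\mathrm{in}^1\to\mathrm{out}^1$.

If $b$ is the type of the cell, then $v^0$ and $v^1$ are distinct. **In the other three gadgets of the cell, we identify them to a single vertex $v$.**

```
 w(c+1,b)                       w(c+1,b+1)
         ↖    ↓           ↓    ↗
             in0         in1
              |  ↖     ↗  |
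              |     v     |
              ↓  ↗     ↖  ↓
             out0        out1
         ↗    ↓           ↓    ↖
   w(c,b)                       w(c,b+1)
```

*Figure 1. A gadget whose channel differs from the type of its cell. In the remaining gadget, $v$ is split into a left and a right vertex.*

**Links and pins.** Two consecutive gadgets of a channel are joined in one of two ways.

- If they are *linked*, we add an arc from the exit $\mathrm{out}^y$ of the upper gadget to the entry $\mathrm{in}^y$ of the lower gadget, for $y=0,1$.
- Otherwise we add a *junction vertex*, with arcs from both upper exits and to both lower entries.

The terminals $s_5$ and $t_5$ serve as the junction vertices above the top cell and below the bottom cell, in all four channels.

To *pin* the entry of a gadget to $y$, we delete the arc from the junction vertex to $\mathrm{in}^{1-y}$. To pin the exit to $y$, we delete the arc from $\mathrm{out}^{1-y}$ to the junction vertex. We use exactly the following links and pins, for all $j$ for which the cells exist.

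| Channel | Linked cells | Pins |
|---|---|---|
| 1 | $(j,1)$ with $(j,2)$; also $(j,2)$ with $(j,3)$ if $j\notin W$ | entry of $(j,3)$ to $y$ if $j\in T_y$ |
| 2 | none | exit of the guard to $0$ |
| 3 | $(j,a)$ with $(j,a+1)$ for $a=1,2,3$ | none |
| 4 | $(j,4)$ with $(j+1,1)$ | exit of the guard to $1$; exit of $(0,1)$ to $0$; entry of $(n-1,4)$ to $0$ |

The drawing has no crossings, so $D$ is planar. It has $O(n)$ vertices. Listing the vertices cell by cell shows that its bandwidth is bounded by an absolute constant.

The idea is as follows. When $P_5$ runs through channel $a$, it freezes one bit in each cell of type $a$. Changing channels in the order $1,2,3,4,1$ hands every bit to the next cell four times, which performs a shift. A direct change between channels $1$ and $3$ performs writes.

### 4.3 Linkages and Their Contents

Call a linkage *straight* if $P_b$ contains $w_{c,b}$ for every level $c$ and every $b\in[4]$. We refer to $P_1,\dots,P_4$ as the *walls*.

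A *route* in channel $a$ assigns to each cell $c$ an entry side $y_c^+\in\{0,1\}$ and an exit side $y_c^-\in\{0,1\}$, subject to three conditions:

- the pins of channel $a$ are respected;
- $y_c^+=y_{c+1}^-$ whenever cells $c$ and $c+1$ are linked in channel $a$;
- $y_c^+=y_c^-$ in every cell of type $a$.

**Claim 4.2.** *Every linkage adjacent to a straight linkage is straight. A straight linkage is described by bits $x_{c,b}$, which determine the walls, and by a route in some channel $a$, which determines $P_5$. Such data describe a linkage if and only if, in every cell $c$,*
$$x_{c,b}\le x_{c,b+1}\quad\text{for every $b$ other than the type of $c$},\tag{1}$$
$$x_{c,a}\le y_c^{\pm}\le x_{c,a+1}.\tag{2}$$

*Proof.* A path can cross a level upward only through a wall vertex. Thus, in any linkage, each wall contains exactly one wall vertex of each level, and $P_5$ contains none. When one wall is rerouted, the other three keep their vertices. So straightness is preserved.

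Consider $P_b$ between $w_{c,b}$ and $w_{c+1,b}$ in a straight linkage. It cannot leave cell $c$ downward, since it could not return. It therefore stays in the gadget of channel $b-1$ or in that of channel $b$. In either gadget, the only available path is the upward path listed in the construction. Put $x_{c,b}=0$ in the first case and $x_{c,b}=1$ in the second.

Walls $b$ and $b+1$ both use the gadget of channel $b$ exactly when $x_{c,b}=1$ and $x_{c,b+1}=0$. They are then disjoint only if $v^0\ne v^1$. This is condition (1).

Since $P_5$ avoids the wall vertices, it stays in one channel $a$. In each gadget it takes one of the paths
$$\mathrm{in}^y\to\mathrm{out}^y,\qquad\quad \mathrm{in}^y\to\mathrm{out}^y\to v\to\mathrm{in}^{1-y}\to\mathrm{out}^{1-y}.$$
The second path exists only if the type of the cell is not $a$. Thus the possible paths $P_5$ correspond to the routes. Side $0$ is available exactly when $x_{c,a}=0$, and side $1$ exactly when $x_{c,a+1}=1$. If both are available, then so is $v$. This is condition (2). ∎

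Suppose that $P_5$ uses channel $a$. In a cell of type $a$, conditions (1) and (2) form a cycle of inequalities. Hence the four bits $x_{c,b}$ and the two sides $y_c^\pm$ have a common value. Let $u_j$ be this value in cell $(j,a)$. We call $u=u_0\cdots u_{n-1}$ the *content* of the linkage, and $(a,u)$ its *state*.

**Claim 4.3.** *A reconfiguration step between straight linkages that keeps the channel of $P_5$ also keeps the content. Any two straight linkages with the same state are reconfigurable to each other.*

*Proof.* Each wall determines the content, and every step leaves some wall unchanged. This proves the first assertion.

Let the state be $(a,u)$, and consider a cell $c$ of type $t\ne a$. Condition (1) reads
$$x_{c,t+1}\le x_{c,t+2}\le x_{c,t+3}\le x_{c,t}.$$
Set $x_{c,t+1},\dots,x_{c,a}$ to $0$ in this order. Then set $x_{c,t},x_{c,t-1},\dots,x_{c,a+1}$ to $1$ in this order. Each change reroutes one wall and preserves (1) and (2).

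After doing this in all such cells, the walls depend only on $(a,u)$. For $a=2$, we use here that the value in the guard is pinned to $0$. Two linkages with the same walls are equal or adjacent. ∎

### 4.4 Changing the Channel

For $a\ne b$, write $(a,u)\sim(b,u')$ if some straight linkages with these states are adjacent. This means that one choice of walls is compatible with a route in channel $a$ and with a route in channel $b$, and gives the contents $u$ and $u'$. The following claim eliminates the walls from this condition.

**Claim 4.4.** *Consider two routes in different channels. There are walls compatible with both if and only if the following holds in every cell, where $t$ is the type of the cell.*

1. *If $t$ is one of the two channels, then all four sides of the two routes are equal.*
2. *Otherwise, order the two channels as in the list $t+1,t+2,t+3$. Then each side of the earlier route is at most each side of the later route.*

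*Proof.* In case 1, conditions (1) and (2) force all wall bits of the cell to be equal, and hence to equal all four sides. Conversely, we can give the wall bits the common value of the sides.

In case 2, let $a$ be the earlier channel and $b$ the later one. The sides of route $a$ are at most $x_{c,a+1}$, the sides of route $b$ are at least $x_{c,b}$, and $x_{c,a+1}\le x_{c,b}$ by (1). This proves necessity.

For sufficiency, give walls $t+1,\dots,a$ the bit $0$. Give walls $a+1,\dots,b$ the larger of the two sides of route $a$. Give walls $b+1,\dots,t$ the bit $1$. Then (1) holds, and (2) holds for both routes. ∎

We record the order in case 2 for the pairs that matter. For channels $a$ and $a+1$, channel $a$ is always the earlier one. For channels $1$ and $3$, channel $3$ is earlier in cells of type $2$, and channel $1$ is earlier in cells of type $4$.

**Claim 4.5.** *The relation $\sim$ is as follows.*

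- *(a) For $a=1,2$, we have $(a,u)\sim(a+1,u')$ if and only if $u'=u$.*
- *(b) $(3,u)\sim(4,u')$ if and only if $u'=u$ and $u_{n-1}=0$.*
- *(c) $(4,u)\sim(1,u')$ if and only if $u_{n-1}=0$ and $u'=0u_0\cdots u_{n-2}$.*
- *(d) $(1,u)\sim(3,u')$ if and only if $u'$ passes the tests, $u'_j=u_j$ for $j\notin W$, and $u'_j\le u_j$ for $j\in W$.*
- *(e) $(2,u)\sim(4,u')$ never holds.*

*Proof.* We first prove necessity. By Claim 4.4, in a cell whose type is one of the two channels, both routes carry the bit of that cell on both sides.

For (a), use the link between $(j,1)$ and $(j,2)$ in channel $1$, or the link between $(j,2)$ and $(j,3)$ in channel $3$. For (b), use the link between $(j,3)$ and $(j,4)$ in channel $3$, and the pin at $(n-1,4)$. For (c), use the links of channel $4$ and its pins at $(0,1)$ and $(n-1,4)$. For (e), the guard has type $2$, so its two pins contradict case 1 of Claim 4.4.

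For (d), the pins of channel $1$ show that $u'$ passes the tests. Now consider cell $(j,2)$. By the links, both routes have exit side $u_j$, and route $3$ has entry side $u'_j$. Channel $3$ is the earlier one, so $u'_j\le u_j$. If $j\notin W$, then route $1$ also has entry side $u'_j$. Comparing this with the exit side of route $3$ gives $u_j\le u'_j$.

For sufficiency, we list suitable routes. An entry $\alpha/\beta$ means exit side $\alpha$ and entry side $\beta$. A single value is used for both sides. Put $u_{-1}=0$. Let $\tau_j=1$ if $j\in T_1$, and $\tau_j=0$ otherwise.

| Change | Route | Guard | $(j,1)$ | $(j,2)$ | $(j,3)$ | $(j,4)$ |
|---|---|---|---|---|---|---|
| $1$ to $2$ | 1 | $0$ | $u_j$ | $u_j$ | $u_j/\tau_j$ | $0$ |
| | 2 | $0$ | $u_j$ | $u_j$ | $1$ | $1$ |
| $2$ to $3$ | 2 | $0$ | $0$ | $u_j$ | $u_j$ | $0$ |
| | 3 | $0$ | $u_j$ | $u_j$ | $u_j$ | $u_j$ |
| $3$ to $4$ | 3 | $0$ | $0$ | $0/u_j$ | $u_j$ | $u_j$ |
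| | 4 | $1$ | $u_{j-1}$ | $1$ | $u_j$ | $u_j$ |
| $4$ to $1$ | 4 | $1$ | $u_{j-1}$ | $0$ | $0$ | $u_j$ |
| | 1 | $1$ | $u_{j-1}$ | $u_{j-1}$ | $u_{j-1}/\tau_j$ | $u_j$ |
| $1$ to $3$ | 1 | $0$ | $u_j$ | $u_j$ | $u'_j$ | $0$ |
| | 3 | $0$ | $u_j$ | $u_j/u'_j$ | $u'_j$ | $u'_j$ |

Under the stated conditions on $u$ and $u'$, every row respects the links and pins of its channel. It has equal sides in the cells of its own type, so it is a route. Each pair of rows satisfies Claim 4.4 in every column and has the required contents. ∎

### 4.5 Completing the Reduction

*Proof of Theorem 1.1.* Let $u$ and $u^*$ be the two strings of the tape instance. The first two rows of the table, together with the proof of Claim 4.4, give straight linkages $\mathcal P$ and $\mathcal Q$ with states $(1,u)$ and $(1,u^*)$. They can be constructed in polynomial time.

Suppose that $\mathcal P$ is reconfigurable to $\mathcal Q$. All linkages in the sequence are straight by Claim 4.2. By Claims 4.3 and 4.5, each step preserves the content, shifts it, or changes it as in (d). A change as in (d) is a series of writes, because $W$ is disjoint from $T_0\cup T_1$. Hence $u$ reaches $u^*$ in the tape problem.

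Conversely, Claim 4.3 lets us move freely among the linkages of one state, so we can follow any chain of the relation $\sim$. A shift to the right is realized by the channel sequence $1,2,3,4,1$. A write that changes a $1$ to a $0$ is realized by $1,3,2,1$. The opposite moves are realized by the reverse sequences. Thus, if $u$ reaches $u^*$, then $\mathcal P$ is reconfigurable to $\mathcal Q$. Lemma 4.1 now gives PSPACE-hardness for $k=5$.

It remains to reduce the degrees. At every vertex of our drawing, the incoming arcs are consecutive in the cyclic order; see Figure 1. Replace each non-terminal vertex by a binary in-tree that collects its incoming arcs and a binary out-tree that distributes its outgoing arcs, with one arc joining the roots. Replace each terminal by a single such tree, rooted at the terminal.

This preserves planarity and gives a bijection between linkages that preserves adjacency. The maximum degree becomes three. The original degrees are bounded, so the size and the bandwidth grow only by constant factors. For $k>5$, add $k-5$ isolated arcs, each joining a new terminal pair. ∎

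*Proof of Corollary 1.2.* Take the rule system of the reflected Gray code. It has $m=p$ rules. Rule $1$ flips $z_1$ unconditionally. For $i\ge2$, rule $i$ flips $z_i$ when $z_{i-1}=1$ and $z_1=\dots=z_{i-2}=0$. The graph of assignments is a path on $2^p$ vertices, with ends $0\cdots00$ and $0\cdots01$.

Apply the two reductions to these ends. Since $\Delta=\Theta(p^4)$, the digraph has $N=\Theta(p^4)$ vertices, and its two linkages are reconfigurable to each other. By Claims 4.3 and 4.5 and statement $(*)$, each reconfiguration step changes the recorded assignment by at most one application of a rule. Hence at least $2^p-1$ steps are needed. ∎

## 5 Concluding Remarks

For planar digraphs, we have shown that reconfiguration is polynomial for two paths and PSPACE-complete for five or more. We have not determined the complexity for three or four paths. Our construction uses four channels, and these require four walls in addition to the path that moves between them.

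The directions of the arcs are essential in Figure 1. The fifth path can bypass the contact vertex $v$ along a downward arc, while a wall cannot use that arc. In an undirected graph the wall could take the same bypass, and condition (1) would fail. The reduction therefore gives no hardness result for undirected planar graphs. The gadget also contains directed cycles, and it would be interesting to know what happens in acyclic planar digraphs.

Finally, Lemma 3.6 finds the best use of any prescribed order of reroutings in a coherent instance. For $k=2$, there are only two orders to try. We do not know how to choose an optimal order when $k$ is larger.
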